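\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cone}{cone}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\GH}{{\mathcal{GH}}}
\newcommand{\Bgl}{\Sigma^\infty_+B_{\mathrm{gl}}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\sm}{\wedge}
\newcommand{\iso}{\cong}
\renewcommand{\to}{\longrightarrow}

\begin{document}

\title[The generating hypothesis for compact Lie groups]
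{The generating hypothesis for compact Lie groups and global spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equivariant generating hypothesis is false for every
compact Lie group of positive dimension, integrally, at each prime and
rationally. Together with work of Ma, Shi, Xu and Zhang on finite groups,
this disproves Bohmann's conjecture for every non-trivial compact Lie
group. We also show that the generating hypothesis fails in the global
stable homotopy category of every non-trivial global family, again
integrally, at each prime and rationally. For the global case we prove a
Kahn--Priddy theorem for all compact Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

Freyd's generating hypothesis asserts that a map of finite spectra which is
zero on homotopy groups is null~\cite{freyd}. A map which is zero on
homotopy groups is called a {\em ghost}~\cite{christensen}. The same
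question can be asked in any triangulated category with a preferred set of
compact generators~\cite{BM}; see Definition~\ref{def-ghost}.
Bohmann~\cite[Conjecture 1.2]{bohmann} formulated it for $G$-spectra, where
$G$ is a compact Lie group and the generators are the orbits. Here a ghost
is a map which is zero on $\pi_*^H$ for every closed subgroup $H$. She found
a counterexample among the rational spectra for the circle group.
Recently Ma, Shi, Xu and Zhang~\cite{MSXZ} disproved the conjecture for all
non-trivial finite groups. In this paper we treat the groups of positive
dimension, and then the corresponding question in global homotopy theory.

Neither of the known results decides the integral conjecture for the circle.
Clearing denominators in a rational ghost gives a map whose image on
homotopy groups is torsion. But infinitely many degrees and subgroups are
involved, so no multiple of this map need be a ghost. The natural ghost
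of~\cite{MSXZ} has a factor $1-g$, with $g$ a generator of a cyclic group,
and this factor becomes null after induction to the circle. We use instead
the self-map of degree one given by rotating the $3$-sphere. It has infinite
order, but the maps which it induces on fixed point spectra have bounded
order; see Theorem~\ref{thm-torus}. This example can be carried over to any
group of positive dimension.

\begin{theorem}\label{thm-intro-lie}
Let $G$ be a compact Lie group of positive dimension and $p$ a prime. There
is a finite $G$-spectrum $X$, annihilated by a power of $p$, and an
essential map $\Sigma X\to X$ which is zero on $\pi_V^H$ for every closed
subgroup $H$ and every virtual real representation $V$ of $H$. There is
also such a map with $X$ a compact rational $G$-spectrum.
\end{theorem}

The proof is given in Section~\ref{sec-bohmann}. Adding the finite groups
from~\cite{MSXZ} gives the following answer to Bohmann's question.

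\begin{corollary}\label{cor-intro-lie}
Let $G$ be a compact Lie group and $R$ a subring of $\mQ$. If the generating
hypothesis holds for $R$-local $G$-spectra, then $G$ is finite and its order
is invertible in $R$. In particular, Bohmann's conjecture is false for every
non-trivial $G$.
\end{corollary}

The cases left over contain no new equivariant problem. For a finite group
the rational hypothesis is true by~\cite[Appendix A]{GM}, and at a prime not
dividing the order it is equivalent to Freyd's hypothesis at that prime;
see~\cite[Section 1]{MSXZ}. We prove nothing here about Freyd's original
conjecture.

Next we consider global spectra~\cite{schwede}. A {\em global family} $\F$
is a non-empty class of compact Lie groups which is closed under
isomorphisms, closed subgroups and quotients. Its stable homotopy category
$\GH_\F$ is generated by the global classifying spaces of the groups in
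$\F$. A ghost must now be zero on $\pi_*^G$ for all $G$ in $\F$ at once. For
the family of trivial groups the generating hypothesis is again Freyd's.
This is the only family for which it can hold.

\begin{theorem}\label{thm-intro-global}
Let $\F$ be a global family which contains a non-trivial group and $R$ a
subring of $\mQ$. Then the generating hypothesis fails for the $R$-local
objects of $\GH_\F$.
\end{theorem}

This combines Theorems~\ref{thm-modular} and~\ref{thm-nonmodular}. The first
applies when $\F$ contains the cyclic group $C_p$ for some prime $p$ which
is not invertible in $R$. It gives a ghost which is non-zero even on the
mod $p$ homology of the underlying spectra. The main step is an extension of
the Kahn--Priddy theorem~\cite{KP}. Write $\mS$ for the sphere spectrum and
$B_GC_p$ for the classifying space of $G$-equivariant principal
$C_p$-bundles.

\begin{theorem}\label{thm-intro-kp}
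For every compact Lie group $G$, every prime $p$ and every $k>0$, the
transfer $\pi_k^G(\Sigma^\infty_+B_GC_p)\to\pi_k^G(\mS)$ is surjective.
\end{theorem}

See Theorem~\ref{thm-kp} for the global form in which this is proved.

{\em Acknowledgments:} The action of a central element was used to produce
ghosts by Benson, Chebolu, Christensen and Min\'a\v{c}~\cite{BCCM}, by Ma
and Xu~\cite{MX} and in~\cite{MSXZ}. The map in Section~\ref{sec-torus} is
the analogue for a central circle. The idea of testing against the
representation spheres of all subgroups is taken from~\cite{MSXZ}, and
Proposition~\ref{prop-index} is their induction principle. For finite
$p$-groups Theorem~\ref{thm-intro-kp} can also be deduced from the space
level Kahn--Priddy theorem and the Segal conjecture in the form
of~\cite{LMM}, so we claim no novelty for that case. Our proof uses the
classical Kahn--Priddy theorem but not the Segal conjecture.

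\section{Equivariant preliminaries}\label{sec-prelim}

This section fixes terminology and collects the standard results which we
need. Subgroups are closed and $G$-spectra are indexed on a complete
universe. For a subgroup $H$ of $G$ we write $NH$ for its normalizer,
$WH=NH/H$ for its Weyl group and $\Phi^H$ for geometric fixed points.

\begin{definition}\label{def-ghost}
Consider a triangulated category with a chosen set of compact generators. A
map $f$ is a {\em ghost} if $[\Sigma^kZ,f]=0$ for each chosen generator $Z$
and each integer $k$. The {\em generating hypothesis} is the statement that
every ghost between compact objects is zero. For a subring $R$ of $\mQ$, the
chosen generators of the $R$-local category are the localizations of the
given ones.
\end{definition}

For $G$-spectra the generators are the orbits $G/H_+$, and the compact
objects are called {\em finite}. A $G$-spectrum is {\em free} if it lies in
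the localizing subcategory generated by $G_+$, and {\em finite free} if it
lies in the thick subcategory generated by $G_+$. Our equivariant examples
satisfy a condition which is stronger than being a ghost.

\begin{definition}\label{def-strong}
A {\em test spectrum} for $G$ is a finite wedge of $G$-spectra
$G_+\sm_HS^V$, with $V$ a virtual real representation of $H$. A map $f$ of
$G$-spectra is a {\em strong ghost} if $F(Z,f)^G$ is a null map of spectra
for every test spectrum $Z$.
\end{definition}

Thus the test spectra are the Thom spectra of virtual $G$-vector bundles
over finite disjoint unions of orbits. A strong ghost is zero on all of the
groups $\pi_V^H$. Since test spectra are compact, the smash product of a
strong ghost with any non-equivariant spectrum is again a strong ghost.

\begin{theorem}\label{thm-standard}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item {\rm (Wirthm\"uller isomorphism, \cite[II.6]{LMS}.)} For an
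$H$-spectrum $Y$ there is a natural equivalence
$G_+\sm_HY\simeq F_H(G_+,S^L\sm Y)$, where $L$ is the tangent space of $G/H$
at the identity coset.
\item {\rm (Adams isomorphism, \cite[II.7]{LMS}.)} For a free $G$-spectrum
$Y$ there is a natural equivalence $Y^G\simeq(S^{\mathfrak g}\sm Y)_{hG}$,
where $\mathfrak g$ is the adjoint representation. If $C$ is a finite normal
subgroup and $E$ is a $C$-free $G$-complex, then inflation followed by the
transfer of the covering $E\to E/C$ is an isomorphism
\[ \pi_*^{G/C}(\Sigma^\infty_+E/C)\to\pi_*^G(\Sigma^\infty_+E/C)
\to\pi_*^G(\Sigma^\infty_+E). \]
\item {\rm (\cite[II.9]{LMS}.)} Let $K$ be normal in $G$. Let $\Et$ be the
based $G$-complex whose $H$-fixed points are $S^0$ if $H$ contains $K$ and
are contractible otherwise. Then $\Phi^K$, as a functor to $G/K$-spectra,
has the fully faithful right adjoint $Y\mapsto\Et\sm Y$, with $Y$ inflated
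to $G$.
\item {\rm (tom Dieck splitting, \cite[II.7]{tD}, \cite[V.9]{LMS}.)} For a
based $G$-complex $B$ there is a natural isomorphism
\[ \bigoplus_{(H)}\pi_*^{WH}(\Sigma^\infty EWH_+\sm B^H)\iso
\pi_*^G(\Sigma^\infty B), \]
where the sum is over conjugacy classes. For $B=S^0$ the map on the summand
of $H$ is the projection to $\pi_*^{WH}(\mS)$, followed by inflation to $NH$
and the degree zero transfer $\tr_{NH}^G$.
\end{enumerate}
\end{theorem}

By part (4), $\pi_k^G(\mS)$ is zero for $k<0$ and free abelian for $k=0$. If
$K$ is finite, then after inverting its order the Burnside ring
$\pi_0^K(\mS)$ contains an idempotent $e_K$ whose fixed point degree is one
at $K$ and zero at all proper subgroups. It splits $\Et$ off the
$K$-equivariant sphere, and $e_K\pi_*^K(Y)\iso\pi_*\Phi^KY$;
see~\cite[Appendix A]{GM}.

Our reference for global spectra is~\cite{schwede}. A global spectrum $Y$
has an underlying $G$-spectrum for each compact Lie group $G$. So it defines
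cohomology theories $Y^*_G$ on finite $G$-complexes. These have restriction
maps along all continuous homomorphisms, natural in $Y$.
By~\cite[Theorem 4.4.3]{schwede} the spectra $\Bgl G$ for $G$ in $\F$ are
compact generators of $\GH_\F$, and $\Bgl G$ represents $\pi_0^G$. We denote
the universal class by $u_G$. In particular $\mS$ represents $\pi_0^e$. The
underlying $H$-spectrum of $\Bgl G$ is $\Sigma^\infty_+B_HG$;
see~\cite[Proposition 1.1.26]{schwede}.

\section{Bohmann's conjecture}\label{sec-bohmann}

Here we reduce Theorem~\ref{thm-intro-lie} to a statement about free spectra
for a torus, which is proved in the next section. There are two steps. Each
uses a functor whose left adjoint preserves test spectra.

\begin{proposition}\label{prop-index}
Let $A$ be the identity component of a compact Lie group $W$. Then
$W_+\sm_A-$ is faithful, and it preserves strong ghosts and finite free
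spectra.
\end{proposition}

\begin{proof}
Since $A$ has finite index, induction is right adjoint to restriction by
Theorem~\ref{thm-standard}(1). A $W$-orbit is a finite disjoint union of
$A$-orbits, so restriction preserves test spectra. Hence induction preserves
strong ghosts. It is faithful because $Y$ is a natural wedge summand of the
restriction of $W_+\sm_AY$. Finally, it is exact and takes $A_+$ to $W_+$.
\end{proof}

\begin{proposition}\label{prop-weyl}
Let $K$ be a finite subgroup of $G$, with normalizer $N$ and Weyl group $W$.
For a $W$-spectrum $Y$ set $IY=G_+\sm_N(\Et\sm Y)$, where $\Et$ is formed
for the normal subgroup $K$ of $N$.
\begin{enumerate}
\item $I$ preserves strong ghosts.
\item $I$ is faithful on free $W$-spectra.
\item If the order of $K$ acts invertibly on a spectrum $M$, then
$I(W_+\sm M)$ is a retract of $G/K_+\sm M$.
\end{enumerate}
\end{proposition}

\begin{proof}
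Let $L$ be the tangent representation of $G/N$. The $K$-fixed part of the
Lie algebra of $G$ is the Lie algebra of the centralizer of $K$, which is
contained in $N$. So $L^K=0$, and hence $\Et\simeq S^L\sm\Et$. Parts (1) and
(3) of Theorem~\ref{thm-standard} now give natural equivalences
\[ F(Z,IY)^G\simeq F(Z,\Et\sm Y)^N\simeq F(\Phi^KZ,Y)^W. \]
If $Z$ is the Thom spectrum of a virtual bundle over $G/H$, then $\Phi^KZ$
is the Thom spectrum of its $K$-fixed part over $(G/H)^K$. This space
consists of finitely many $W$-orbits~\cite[II.5.7]{bredon}. So $\Phi^K$
preserves test spectra, and part (1) follows.

We have $I(W_+)\simeq G_+\sm_K\Et$. After smashing with $M$, the idempotent
$e_K$ splits $\Et$ off the $K$-equivariant sphere. This gives part (3). The
$K$-fixed space of $G_+\sm_K\Et$ is $(G/K)^K_+=W_+$. So the natural map
$Y\simeq\Phi^K(\Et\sm Y)\to\Phi^KIY$ is an equivalence for $Y=W_+$. Both
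sides are exact and preserve wedges, so it is an equivalence for every free
$Y$. This gives part (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-intro-lie}]
Let $U$ be a maximal torus of $G$. Choose a prime $\ell\neq p$ such that no
root of $G$ is divisible by $\ell$ in the character group of $U$, and let
$K$ be the kernel of the $\ell$th power map of $U$. No root is trivial on
$K$, so the centralizer of $K$ has identity component $U$. Since $K$ is
finite, so does its normalizer. Thus the identity component of $W=WK$ is the
torus $A=U/K$, which has positive rank.

Theorem~\ref{thm-torus} provides a finite free $A$-spectrum $X_0$ and a
strong ghost $f\colon\Sigma X_0\to X_0$ such that $f\sm M$ is essential,
where $M$ is either $H\mQ$ or the Moore spectrum $\mS/p^s$ for large $s$.
Set $X=I(W_+\sm_AX_0\sm M)$. By Propositions~\ref{prop-index}
and~\ref{prop-weyl} the induced map $\Sigma X\to X$ is an essential strong
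ghost, and $X$ lies in the thick subcategory generated by $G/K_+\sm M$. For
$M=\mS/p^s$ this shows that $X$ is finite and annihilated by a power of $p$.
For $M=H\mQ$ it shows that $X$ is a compact rational $G$-spectrum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-intro-lie}]
If $p$ is not invertible in $R$, then a $p$-local spectrum is $R$-local. If
there is no such prime, then $R=\mQ$. So Theorem~\ref{thm-intro-lie}
excludes the groups of positive dimension. If $G$ is finite and $p$ divides
its order, then by~\cite[Section 2]{MSXZ} there is an essential ghost on a
finite $G$-spectrum which is already $p$-local. Hence every such $p$ is
invertible in $R$.
\end{proof}

\section{Tori}\label{sec-torus}

We now construct the ghost used above. Let $T$ be the circle group, acting
on the unit quaternions $S^3$ by left multiplication. Write a torus of rank
$r\geq1$ as $A=T\times T'$. It acts freely on $S^3\times T'$, so
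$X_0=\Sigma^\infty_+(S^3\times T')$ is a finite free $A$-spectrum.

\begin{definition}\label{def-rotation}
The {\em rotation map} is the composite
\[ d\colon S^1\sm X_0\to T_+\sm X_0\to X_0. \]
Here the first map comes from the stable splitting $T_+\simeq S^0\vee S^1$,
and the second is the action of $T$ on $S^3$. The group $A$ acts trivially
on $S^1$ and on $T_+$. Since $A$ is abelian, $d$ is a map of $A$-spectra.
\end{definition}

\begin{theorem}\label{thm-torus}
Let $c$ be the product of the orders of the stable stems $\pi_i(\mS)$ for
$1\leq i\leq r+3$. Then $f=2c\cdot d$ is a strong ghost. The map
$f\sm H\mQ$ is essential, and so is $f\sm\mS/q$ whenever $q$ does not divide
$4c$.
\end{theorem}

The fixed point spectra of $X_0$ have cells in a bounded range of
dimensions. The first proposition uses this to reduce the problem to chain
complexes. We identify the homotopy category of $H\mZ$-modules with the
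derived category $D(\mZ)$.

\begin{proposition}\label{prop-hurewicz}
Let $M$ be a finite spectrum with cells in $m+1$ consecutive dimensions, and
let $\phi\colon\Sigma M\to M$ be a map such that $H\mZ\sm\phi$ is zero in
$D(\mZ)$. Then $\phi$ is annihilated by the product of the orders of
$\pi_i(\mS)$ for $1\leq i\leq m+1$.
\end{proposition}

\begin{proof}
View $\phi$ as an element of $\pi_1(DM\sm M)$, where $DM$ is the dual of
$M$. The hypothesis says that its Hurewicz image is zero. By the
Atiyah--Hirzebruch spectral sequence, the kernel of the Hurewicz map is
filtered by subquotients of the groups $H_{1-i}(DM\sm M;\pi_i(\mS))$ for
$i\geq1$. These vanish for $i>m+1$, since $DM\sm M$ has no cells below
dimension $-m$.
\end{proof}

Next let $J$ be a subgroup of $T$ and $w\colon J\to\{\pm1\}$ a character.
Write $\mZ^w$ for the corresponding $J$-module. The action of $T$ on $S^3$
induces an action on the local system $S^3\times_J\mZ^w$ over $S^3/J$. So
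the fundamental class of $T$ gives a map $d_{J,w}\colon\Sigma C\to C$ in
$D(\mZ)$, where $C=C_*(S^3/J;\mZ^w)$.

\begin{proposition}\label{prop-lens}
For all $J$ and $w$ we have $2d_{J,w}=0$.
\end{proposition}

\begin{proof}
A complex of abelian groups is equivalent to its homology. With $H_i=H_i(C)$
the map $d_{J,w}$ therefore lies in the group
\[ \prod_i\Hom(H_i,H_{i+1})\times\prod_i\Ext(H_i,H_{i+2}). \]
If $J=T$, then $w$ is trivial and the homology is $\mZ,0,\mZ$. So this group
is zero. Now let $J$ be cyclic of order $n$. If $w$ is not trivial, the
homology is $\mZ/2,0,\mZ/2,0$, and the group is annihilated by two. If $w$
is trivial, the homology is $\mZ,\mZ/n,0,\mZ$, and the group is
$(\mZ/n)^2$. In this last case the action factors through $T\to T/J$, which
has degree $n$. Hence $d_{J,w}$ is divisible by $n$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-torus}]
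Let $H$ be a subgroup of $A$ and $V$ a virtual representation of $H$, with
orientation character $w$. The adjoint representation of $H$ is trivial. So
by Theorem~\ref{thm-standard}(2) the spectrum $F(A_+\sm_HS^V,X_0)^A$ is
naturally a suspension of
\[ M=(S^{-V}\sm X_0)_{hH}. \]
This is a Thom spectrum over the closed manifold $B=(S^3\times T')/H$, whose
dimension is at most $r+2$. Let $\phi\colon\Sigma M\to M$ be induced by $d$.
By Proposition~\ref{prop-hurewicz}, to see that $2c\cdot\phi=0$ it is enough
to show that $H\mZ\sm\phi$ is annihilated by two.

By the Thom isomorphism $H\mZ\sm M$ is a shift of $C_*(B;\mZ^w)$, and
$H\mZ\sm\phi$ is given by the action of $T$ on the coordinate $S^3$. Set
$J=T\cap H$. Then $T/J$ is a subtorus of the torus $A/H$, so we may write
$A/H=T/J\times A'$. It follows that
\[ B=S^3\times_T(A/H)\iso S^3/J\times A'. \]
Let $\cL$ be the restriction to $A'$ of the local system $A\times_H\mZ^w$
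over $A/H$. The group $J$ acts on the fibers of $\cL$ through $w$. The local
system over $B$ is thus $S^3\times_J\cL$, the external tensor product of
$S^3\times_J\mZ^w$ with $\cL$, and $T$ acts only on the first factor. Under
the K\"unneth equivalence
\[ C_*(B;\mZ^w)\simeq C_*(S^3/J;\mZ^w)\otimes C_*(A';\cL) \]
the map $H\mZ\sm\phi$ becomes $\pm d_{J,w}\otimes1$. This is annihilated by
two, by Proposition~\ref{prop-lens}. So $f$ is a strong ghost.

It remains to detect $f$. After restriction to $T$, the rotation map of
$\Sigma^\infty_+S^3$ is a retract of $d$. So we may assume that $A=T$. Apply
the functor $Y\mapsto H_*((Y\sm S^3_+)_{hT})$. Its value on $X_0$ is the
homology of $(S^3\times S^3)/T$, the quotient by the diagonal action. Let
$\Delta$ be the class in degree two of the diagonal $S^3/T$, and define
$\mu\colon(S^3\times S^3)/T\to S^3$ by $\mu[x,y]=y^{-1}x$. Then
$\mu_*d_*\Delta$ is the image of the fundamental class under
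\[ T\times S^3/T\to S^3,\qquad(z,[x])\mapsto x^{-1}zx. \]
Identify $S^3/T$ with the sphere of imaginary unit quaternions by
$v=x^{-1}ix$. The map becomes $(e^{i\theta},v)\mapsto\cos\theta+v\sin\theta$.
It pulls the volume form back to $\pm\sin^2\theta\,d\theta\,dv$, so its
degree is $\pm2$. Hence $\mu_*f_*\Delta=\pm4c\,[S^3]$. Smashing with $H\mQ$
or $\mS/q$ replaces the coefficients by $\mQ$ or $\mZ/q$, and the last two
statements follow.
\end{proof}

\begin{remark}
For the circle $c=96$. So $192\cdot d$ is a ghost of infinite order on
$\Sigma^\infty_+S^3$, which has only two free cells.
\end{remark}

\section{Global spectra and the transfer}\label{sec-global}

In this section $p$ is a prime and $C=C_p$. We work with the family of all
compact Lie groups and pass to a smaller family only at the end. Let
\[ t\colon\Bgl C\to\mS \]
be the map which represents $\tr_e^C(1)\in\pi_0^C(\mS)$. We call it the
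{\em transfer}. Let $y\colon\mS\to Y$ be the map to its cofiber.

\begin{theorem}\label{thm-kp}
For every compact Lie group $G$ and every $k>0$ the map
$y_*\colon\pi_k^G(\mS)\to\pi_k^G(Y)$ is zero. Equivalently, $\pi_k^G(t)$ is
surjective.
\end{theorem}

The underlying spectrum of $Y$ is not finite. But $Y$ has only two global
cells, and so Theorem~\ref{thm-kp} yields a counterexample.

\begin{theorem}\label{thm-modular}
Let $\F$ be a global family which contains $C_p$. Then the composite
\[ f\colon\Sigma^{-1}\mS/p\to\mS\to Y \]
of the boundary map and $y$ is a ghost between compact objects of $\GH_\F$.
On underlying spectra $f$ is non-zero in mod $p$ homology. So the generating
hypothesis fails $R$-locally whenever $p$ is not invertible in $R$.
\end{theorem}

\begin{proof}
The source and target are built from finitely many copies of $\mS$ and
$\Bgl C$, so they are compact. The image of the boundary map in
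$\pi_k^G(\mS)$ is annihilated by $p$, so it is zero for $k\leq0$. For $k>0$
it is sent to zero by $y_*$, by Theorem~\ref{thm-kp}. Thus $f$ is a ghost.
The underlying map of $t$ is multiplication by $\res_e^C\tr_e^C(1)=p$ on
$H_0$. So both maps in the composite induce isomorphisms on
$H_0(-;\mF_p)\iso\mF_p$. All of this persists after a localization which
does not invert $p$.
\end{proof}

To prove Theorem~\ref{thm-kp} we first relate $t$ to the transfers of
coverings. Let $E$ be a finite $(G\times C)$-complex on which $C$ acts
freely. Then $E\to E/C$ is a $G$-equivariant covering. Its
transfer~\cite[Chapter IV]{LMS}, followed by the collapse of $E$, is a map
of $G$-spectra
\[ \theta_E\colon\Sigma^\infty_+E/C\to\Sigma^\infty_+E\to\mS. \]

\begin{proposition}\label{prop-covering}
The composite $y\circ\theta_E$ is null.
\end{proposition}

\begin{proof}
Set $\Gamma=G\times C$. Restriction along $\Gamma\to G$ and pullback along
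$E\to E/C$ give a map
\[ Y_G^*(E/C)\to Y_\Gamma^*(E) \]
of cohomology theories on finite $C$-free $\Gamma$-complexes. Suppose that
$E=\Gamma/D$ is an orbit. Then $D\cap C=1$, so $D$ projects isomorphically
to a subgroup $H$ of $G$. The map is restriction along this isomorphism,
from $\pi_{-*}^H(Y)$ to $\pi_{-*}^D(Y)$. By induction over cells it is
therefore an isomorphism for every $E$.

Transfers commute with restriction of groups and with pullback. So the image
of $y\circ\theta_E$ in $Y^0_\Gamma(E)$ is obtained in the same way from the
pullback of the covering to $E$. This pullback is the product covering
$E\times C\to E$, where $\Gamma$ acts on the fiber by translation through
its projection to $C$. Hence the image of $y\circ\theta_E$ is pulled back
from the class $y_*\tr_e^C(1)$ in $\pi_0^C(Y)$. That class is zero by the
definition of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kp}]
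Fix $k>0$ and let $\kappa(G)$ be the kernel of $y_*$ on $\pi_k^G(\mS)$.
Since $y$ is a map of global spectra, these subgroups are preserved by
inflations and transfers. Restricting the relation $y_*\tr_e^C(1)=0$ to the
trivial group gives $py=0$. So an element lies in $\kappa(G)$ as soon as
some multiple of it by an integer prime to $p$ does.

Call an element of $\pi_k^G(\mS)$ {\em free} if it comes from
$\pi_k^G(\Sigma^\infty_+EG)$. By Theorem~\ref{thm-standard}(4), every
element is a sum of transfers of inflations of free elements for Weyl
groups. It is thus enough to show, for every $G$, that each free element $x$
lies in $\kappa(G)$. There are three cases.

First suppose that $G$ has a central subgroup of order $p$, which we
identify with $C$. The element $x$ comes from $\pi_k^G(\Sigma^\infty_+E)$
for some finite free $G$-complex $E$. Since $C$ is central, multiplication
is a homomorphism $G\times C\to G$. It makes $E$ a finite
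$(G\times C)$-complex on which $C$ acts freely. By
Theorem~\ref{thm-standard}(2) the transfer of $E\to E/C$ is surjective on
$\pi_k^G$. So $x$ is in the image of $\theta_E$, and
Proposition~\ref{prop-covering} applies.

Next suppose only that $G$ has an element of order $p$. Let $U$ be a maximal
torus and let $P$ be the preimage in $NU$ of a Sylow $p$-subgroup of $WU$.
Then $P$ has a central subgroup of order $p$. Indeed, if $U$ is trivial then
$P$ is a non-trivial finite $p$-group, and otherwise the $p$-group $P/U$
fixes an element of order $p$ in $U$. Since $\chi(G/NU)=1$, the Euler
characteristic of $G/P$ is prime to $p$. This is the underlying degree of
$\tr_P^G(1)$, so $\tr_P^G(1)$ induces a $p$-local self-equivalence of the
free $G$-spectrum $\Sigma^\infty_+EG$. Hence for some $m$ prime to $p$ and
some free element $x'$ we have
\[ mx=\tr_P^G(1)\cdot x'=\tr_P^G(\res_P^Gx'). \]
The element $\res_P^Gx'$ is free, so it lies in $\kappa(P)$ by the first
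case. Therefore $x$ lies in $\kappa(G)$.

Finally suppose that $G$ has no element of order $p$. Then $G$ is finite of
order prime to $p$, and $BG$ is $p$-locally acyclic. So
$\pi_k(\mS)\iso\pi_k^G(\Sigma^\infty_+G)$ maps $p$-locally onto
$\pi_k^G(\Sigma^\infty_+EG)\iso\pi_k(\Sigma^\infty_+BG)$. That is,
$mx=\tr_e^G(x')$ with $m$ prime to $p$, and we may assume that $G$ is
trivial. The Kahn--Priddy theorem~\cite{KP} says that the transfer
$\pi_k(\Sigma^\infty_+BC)\to\pi_k(\mS)$ is $p$-locally surjective for $k>0$.
So a multiple of $x$ prime to $p$ is in the image of $\theta_E$ for some
finite subcomplex $E$ of $EC$, and Proposition~\ref{prop-covering} applies
again.
\end{proof}

\section{Non-modular case}\label{sec-nonmodular}

We turn to the cases of Theorem~\ref{thm-intro-global} which
Theorem~\ref{thm-modular} does not cover. So assume that $p$ is invertible
in $R$ whenever $C_p$ is in $\F$. A group of positive dimension contains
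$C_p$ for all $p$. Hence either $R=\mQ$, or every group in $\F$ is finite of
order invertible in $R$. All spectra in this section are $R$-localized.

Fix a prime $\ell$ such that $C=C_\ell$ is in $\F$. The collapse map
$\Bgl C\to\mS$ is split by a base point. Let $P$ be its fiber, and let
$\epsilon\colon P\to\mS$ be the restriction of the transfer $t$.

\begin{theorem}\label{thm-nonmodular}
There is a finite wedge $Q$ of generators $\Bgl A$ of $\GH_\F$ and a map
$\delta\colon Q\to P$ such that the composite
\[ f\colon\cone(\epsilon)\to\Sigma P\to\Sigma\cone(\delta) \]
is an essential ghost between compact $R$-local objects of $\GH_\F$.
\end{theorem}

The map $f$ is a ghost if the image of $\delta$ on homotopy groups is the
kernel of $\epsilon$. We check this one isotropy group at a time. For a
$G$-spectrum $Z$ and a subgroup $H$ set
\[ \Lambda_H(Z)=\pi_*^{WH}(EWH_+\sm\Phi^HZ). \]

\begin{proposition}\label{prop-isotropy}
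Let $Z_2\to Z_1\to Z_0$ be maps of $G$-spectra with null composite, where
each $Z_i$ is a retract of a localized suspension spectrum. If
$\Lambda_H(Z_2)\to\Lambda_H(Z_1)\to\Lambda_H(Z_0)$ is exact for every
subgroup $H$, then so is
$\pi_*^G(Z_2)\to\pi_*^G(Z_1)\to\pi_*^G(Z_0)$.
\end{proposition}

\begin{proof}
For a family $\A$ of subgroups of $G$, set
$F_\A(Z)=\pi_*^G(E\A_+\sm Z)$. If $\A'$ is obtained from $\A$ by adding the
conjugates of $H$, there is a long exact sequence relating $F_\A(Z)$,
$F_{\A'}(Z)$ and $\Lambda_H(Z)$, natural for all maps of
$G$-spectra~\cite[V.7, V.8]{LMS}. For $Z=Z_i$ the map
$F_\A(Z)\to F_{\A'}(Z)$ is injective, by Theorem~\ref{thm-standard}(4). So
we have a short exact sequence of three-term complexes
\[ 0\to F_\A(Z_\bullet)\to F_{\A'}(Z_\bullet)\to\Lambda_H(Z_\bullet)\to0. \]
Thus exactness in the middle passes from $\A$ to $\A'$. It also passes to
increasing unions of families, and it holds for the empty family. The
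subgroups of $G$ satisfy the descending chain condition, so subconjugacy
extends to a well-ordering of their conjugacy classes. The initial segments
are families, and the result follows by transfinite induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonmodular}]
We begin with geometric fixed points. For a finite abelian $\ell$-group $A$,
the space $(B_HA)^H$ is a disjoint union of copies of $BA$, one for each
continuous homomorphism $\alpha\colon H\to A$;
see~\cite[Proposition 1.5.12]{schwede}. Since $\ell$ is invertible,
$\Phi^H(\Bgl A)$ is a finite wedge of spheres. Its $\pi_0$ has a basis of
elements $[\alpha]$, the images of the classes $\alpha^*u_A$. So $\Phi^HP$
is a finite wedge of spheres with basis $[\alpha]-[0]$, where $\alpha$ runs
over the surjections $H\to C$. The class $\alpha^*\tr_e^C(1)$ is that of the
finite $H$-set $\alpha^*C$. This set has $\ell$ fixed points if $\alpha=0$
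and none otherwise. Hence
\[ \epsilon_*([\alpha]-[0])=-\ell \]
for each surjection $\alpha$. It follows that the kernel of
$\pi_0\Phi^H\epsilon$ is spanned by the differences $[\alpha]-[\beta]$ of
surjections, and that its image is either zero or all of $R$.

Now we define $\delta$. Consider the finitely many triples
$(A,\alpha,\beta)$ in which $A$ is $C$ or $C\times C$, the group $A$ belongs
to $\F$, and $\alpha,\beta\colon A\to C$ are surjections. For each triple
set
\[ z=e_A\cdot(\alpha^*u_C-\beta^*u_C)\in\pi_0^A(P). \]
The class $\epsilon_*z$ lies in $e_A\pi_0^A(\mS)\iso\pi_0\Phi^A\mS$, so it
is zero by the computation above. Let $Q$ be the wedge of one copy of
$\Bgl A$ for each triple, and let $\delta$ represent the classes $z$. Then
$\epsilon\delta=0$.

Let $H$ be in $\F$ and let $\alpha',\beta'\colon H\to C$ be surjections. The
image of $(\alpha',\beta')$ is isomorphic to $C$ or to $C\times C$, and it
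belongs to $\F$ because it is a quotient of $H$. So $\alpha'=\alpha q$ and
$\beta'=\beta q$ for one of our triples and a surjection $q\colon H\to A$.
Since $q$ is surjective, $q^*e_A$ has $H$-fixed point degree one. Therefore
$\delta_*[q]=[\alpha']-[\beta']$. This shows that
\begin{equation}\label{eq-exact}
\pi_0\Phi^HQ\to\pi_0\Phi^HP\to\pi_0\Phi^H\mS
\end{equation}
is exact. The image of the second map is zero or everything, so the sequence
stays exact after tensoring with any $R$-module.

Next let $H$ be a subgroup of a group $G$ in $\F$, and let $Z$ be one of
$Q$, $P$ and $\mS$. We compute $\Lambda_H(Z)$ by
Theorem~\ref{thm-standard}(2). If $G$ is finite of order invertible in $R$,
it is the module of $WH$-coinvariants of $\pi_0\Phi^HZ\otimes\pi_*(\mS)$.
Taking these coinvariants is exact. If $R=\mQ$, then $\Phi^HZ$ has homotopy
only in degree zero. So $\Lambda_H(Z)$ is a shift of the homology of $BWH$
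with coefficients in $\pi_0\Phi^HZ$, twisted by the orientation character of
the adjoint representation. This is exact in the coefficients, since
rational representations of the finite group $\pi_0WH$ are semisimple. In
both cases the exactness of~\eqref{eq-exact} gives the hypothesis of
Proposition~\ref{prop-isotropy}. Hence
$\pi_*^G(Q)\to\pi_*^G(P)\to\pi_*^G(\mS)$ is exact for every $G$ in $\F$, and
$f$ is a ghost. Its source and target are compact by construction.

Suppose that $f$ is null. Then the map $j\colon P\to\cone(\delta)$ factors
as $h\epsilon$ for some $h\colon\mS\to\cone(\delta)$. The underlying
spectrum of $P$ is contractible and that of $Q$ is connective, so
\[ [\mS,\cone(\delta)]=\pi_0^e(\cone(\delta))\iso\pi_{-1}^e(Q)=0. \]
Thus $j=0$, and so $\delta$ has a section. Since $\epsilon\delta=0$, this
forces $\epsilon=0$. But $\pi_0\Phi^C\epsilon$ is surjective. Hence $f$ is
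essential.
\end{proof}

\end{document}
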